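\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calp}{\mathcal P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pc}{\preccurlyeq}
\renewcommand{\phi}{\varphi}

\title{A short proof of PolExp growth for automorphisms\\ of toral relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
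\maketitle

\begin{abstract}
Coulon, Hilion, Horbez and Levitt proved that, when an automorphism of a toral relatively hyperbolic group is iterated, every conjugacy class grows like some $n^d\lambda^n$, with $\lambda$ an algebraic integer and with finitely many possibilities for $(d,\lambda)$. We give a short proof of their theorem with all its refinements. One estimate, derived from Osin's inequality for isolated components, handles both the JSJ decomposition and free products. No metric model of the group is needed, and irreducible train track maps replace completely split relative ones.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group and $\phi\in\Aut(G)$. Write $|g|$ for the word length of $g\in G$, and $\norm g$ for the least length of a conjugate of $g$. The sequence $\norm{\phi^n(g)}$ is comparable to some $n^d\lambda^n$ when $G$ is free abelian (by the Jordan form), a surface group (by Nielsen--Thurston theory), or free (by train tracks, see \cite{Lev}). Examples of Coulon \cite{Cou} show that this fails for general groups. Virtually special groups are studied in \cite{Fio1}.

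A finitely generated group is \emph{toral relatively hyperbolic} if it is torsion-free and hyperbolic relative to finitely many abelian subgroups. For such groups, Dahmani and Krishna \cite{DK} excluded intermediate growth, and Coulon, Hilion, Horbez and Levitt \cite{CHHL} then found the exact growth. The purpose of this paper is to give a short proof of the latter result.

\begin{defi}[Growth type, spectrum]
For non-negative quantities we write $a\pc b$ if $a\le Cb+C$ for some constant $C$, and $a\asymp b$ if $a\pc b\pc a$. A sequence $(a_n)$ has \emph{growth type} $(d,\lambda)\in\N\times[1,\infty)$ if $a_n\asymp n^d\lambda^n$. The \emph{spectrum} of $\phi$ is the set of growth types of the sequences $\norm{\phi^n(g)}$, for $g\in G$.
\end{defi}

\begin{theo}[{\cite[Theorem 1.2]{CHHL}}]\label{main}
Let $\phi$ be an automorphism of a toral relatively hyperbolic group $G$. For every $g\in G$, the sequence $\norm{\phi^n(g)}$ has a growth type $(d,\lambda)$. Moreover:
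\begin{enumerate}
\item $\lambda$ is an algebraic integer, and an algebraic unit if $G$ is one-ended.
\item The spectrum of $\phi$ is finite.
\item If $G$ is one-ended, then $d$, the degree of $\lambda$ and the cardinality of the spectrum are bounded in terms of $G$ alone.
\item If $G$ is one-ended and hyperbolic, then $(d,\lambda)$ is $(0,1)$, $(1,1)$, or $(0,\mu^{1/r})$, where $\mu$ is the dilation factor of a pseudo-Anosov homeomorphism of a compact surface $\Sigma$, and $r$ and $|\chi(\Sigma)|$ are bounded in terms of $G$ alone.
\end{enumerate}
\end{theo}

Our proof also gives (3) with no assumption on the number of ends, as was expected in \cite{CHHL}; see Remark \ref{unif}.

As in \cite{CHHL}, we first treat one-ended groups and then free products, and we study a second kind of sequence along with conjugacy classes. In the mapping torus $G\rtimes_\phi\langle t\rangle$, these are the elements $\alpha^n\beta^{-n}\in G$, for $\alpha,\beta\in Gt$. They are the (double) \emph{palangres} of \cite{CHHL}. A variant of an example given there shows why they are needed.

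\begin{exam}
Fix $x,y\in G$ and extend $\phi$ to $G*\langle s\rangle$ by $s\mapsto ysx$. Then $\phi^n(s)$ is conjugate to
\[ s\cdot x\phi(x)\cdots\phi^{n-1}(x)\,\phi^{n-1}(y)\cdots\phi(y)y=s\cdot(xt)^n(y^{-1}t)^{-n}.\]
\end{exam}

The difficulty in both steps is cancellation between pieces whose growth is known. In \cite{CHHL} it is tracked precisely. For one-ended groups this is done in a metric graph of spaces, using contracting subsets and quasi-equivariant projections. For free products it is done with the completely split train tracks of \cite{FH,Lym}, whose existence requires a bound on the periods of periodic elements.

We only bound the cancellation. Suppose that $w=b_0a_1b_1\cdots a_pb_p$, where the $a_i$ are read in distinct peripheral cosets. An inequality of Osin gives $\sum|a_i|\pc|w|+p+\sum|b_i|$. So $|w|$ is comparable to the total length of the factors as soon as it dominates $p+\sum|b_i|$. We obtain such factorizations from \emph{routes}, which are paths in a graph whose vertices are subsets of $Gt$. The $a_i$ are then palangres of peripheral subgroups. The $b_i$ are bounded, or come from a pseudo-Anosov homeomorphism or a train track map. In the last two cases an $\R$-tree shows that $|w|$ dominates them.

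In the one-ended case, routes are given by geodesics in a JSJ tree. For a free product, they account for everything that is not elliptic in the limit tree of an irreducible train track map. The remainder lies in point stabilizers, which have smaller Kurosh rank, and is handled by induction. In particular we never meet a Nielsen path.

\paragraph{Earlier work.}
Several ideas besides palangres come from \cite{CHHL}: cutting a palangre by inserting elements which fix edges, comparing the fixed points of two homotheties (done there for closed surfaces), and the fact that turns grow like palangres. The refined JSJ tree is the one used in \cite{BFW,DK,CHHL}. The limit tree is that of \cite{GJLL}, and the survival of long legal segments is an argument of \cite{BFH}. Induction on point stabilizers was used to construct polynomially growing subgroups in \cite{Lev,DL}. Fioravanti \cite{Fio2} studies growth in invariant graphs of groups and, by means of train tracks, in free products.

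\medskip
Section \ref{s:routes} contains the estimate along routes. Part \ref{p:one} applies it to one-ended groups, and Part \ref{p:inf} to free products.

\section{Palangres and routes}\label{s:routes}

In this section $G$ is any finitely generated torsion-free group, and $\phi\in\Aut(G)$.

\subsection{Growth types and the mapping torus}

For a growth type $S=(d,\lambda)$ we put $S_n=n^d\lambda^n$. Growth types are totally ordered by $\pc$, and the type of a finite sum is the largest type of a summand. The sequence $S_1+\dots+S_n$ has a type $S^+$, equal to $S$ if $\lambda>1$ and to $(d+1,1)$ if $\lambda=1$. A set of growth types called $\Lambda$ is always assumed to contain $(0,1)$, and we put
\[\Lambda^+=\Lambda\cup\{S^+\mid S\in\Lambda\},\qquad \Lambda^{(k)}=\{(d,\lambda^k)\mid(d,\lambda)\in\Lambda\}.\]

Let $E=G\rtimes_\phi\langle t\rangle$, with $tgt^{-1}=\phi(g)$. For $\alpha,\beta\in Gt^k$ we write
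\[w_n(\alpha,\beta)=\alpha^n\beta^{-n}\in G.\]
The following identities are immediate; in the last one $c=\gamma^{-1}\alpha\in G$.
\begin{gather}
w_n(\alpha,\gamma)=w_n(\alpha,\beta)\,w_n(\beta,\gamma),\label{cocycle}\\
\gamma^ng\gamma^{-n}=w_n(\gamma,g\gamma g^{-1})\,g,\label{element}\\
w_n(\alpha,\gamma)=\prod_{j=1}^n\gamma^jc\gamma^{-j}=\prod_{j=1}^n c\,w_j(\alpha^{-1}\gamma\alpha,\gamma).\label{tail}
\end{gather}

\begin{defi}[Control]
Let $H\le G$ be equal to its normalizer in $G$. A set $\Lambda$ \emph{controls} $H$ if, for all $k\ge1$, all $h\in H$ and all $\alpha,\beta\in Gt^k$ normalizing $H$, the sequences $\norm{\alpha^nh\alpha^{-n}}$ and $|w_n(\alpha,\beta)|$ have growth types in $\Lambda^{(k)}$. We say that $H$ is \emph{controlled} if one can take $\Lambda$ finite, with every $\lambda$ an algebraic integer. When $H=G$ we also apply these terms to $\phi$.
\end{defi}

This is the ``total PolExp growth'' of \cite{CHHL}, with a record of the types. By \eqref{element}, a set controlling $\phi$ also contains the growth types of all sequences $|\phi^n(g)|$.

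Call a finitely generated subgroup $H$ \emph{well embedded} if its own word length and conjugacy length are $\asymp$ to those of $G$. Free factors are well embedded, being retracts.

\begin{lemm}\label{power}
\begin{enumerate}
\item For $m\ge1$, the set $\Lambda$ controls $H$ for $\phi$ if and only if $\Lambda^{(m)}$ controls $H$ for $\phi^m$.
\item Suppose that $H$ is well embedded, that its conjugacy class has period $m$ under $\phi$, and that $\gamma\in Gt^m$ normalizes $H$. Then $\Lambda$ controls $H$ if and only if $\Lambda^{(m)}$ controls the automorphism of $H$ induced by $\gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
Automorphisms are bi-Lipschitz for both lengths, and $w_{n+1}=(\alpha w_n\alpha^{-1})w_1$. So consecutive terms of either sequence are comparable, and its growth type can be read on the multiples of $m$. This gives (1). For (2), the normalizer of $H$ in $E$ is $H\rtimes\langle\gamma\rangle$.
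\end{proof}

\subsection{Peripheral families}

\begin{defi}[Peripheral family]
A set $\calp$ of non-trivial subgroups of $G$, invariant under conjugation by $E$, is a \emph{peripheral family} if each finite subset of $\calp$ consists of conjugates of members of a finite collection relative to which $G$ is hyperbolic.
\end{defi}

As $G$ is torsion-free, the members of $\calp$ are malnormal, and distinct members intersect trivially. In a product of elements of $G$, if a factor $a\in Q\in\calp$ is preceded by factors with product $u$, we call $uQu^{-1}$ the \emph{position} of $a$.

\begin{lemm}[Osin's inequality]\label{osin}
For each finite subset $\mathcal Q\subset\calp$ there is $C$ with the following property. If $w=b_0a_1b_1\cdots a_pb_p$, where each $a_i$ lies in a member of $\mathcal Q$ and the positions of the $a_i$ are pairwise distinct, then
\[\sum|a_i|\le C\Big(|w|+p+\sum|b_i|\Big).\]
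\end{lemm}

\begin{proof}
In the relative Cayley graph of a relatively hyperbolic group, the total word length of the isolated components of a cycle is at most a constant times the number of edges of the cycle \cite[Lemma 2.27]{Os1}, \cite[Lemma 2.2]{Os3}. After absorbing bounded conjugators into the $b_i$, we may assume that $\mathcal Q$ is part of the collection defining this graph. Spell $w^{-1}$ and the $b_i$ in the generators, and read each $a_i\ne1$ as one edge. These edges lie in distinct cosets, so they are isolated components.
\end{proof}

\subsection{Routes}

Fix a peripheral family $\calp$ and a growth type $S$. Say that $\alpha,\beta\in Gt$ are \emph{$S$-close} if $|w_n(\alpha,\beta)|\pc S_n$. By \eqref{cocycle} this is an equivalence relation. It is invariant under conjugation by $E$.

\begin{defi}[Node, route]
A \emph{node} is a non-empty subset of $Gt$ of one of two kinds. A \emph{slow node} is a class of $S$-close elements. A \emph{peripheral node} is the set $N(P)$ of elements of $Gt$ normalizing some $P\in\calp$. The group $E$ permutes the nodes by conjugation.

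A \emph{route} is a sequence of nodes $N_i$, indexed by an interval of $\Z$, in which consecutive nodes intersect and no peripheral node occurs twice.
\begin{itemize}
\item It is an \emph{axis} of $\epsilon\in E$ if it is indexed by $\Z$ and, for some $L\ge1$, we have $N_{i+L}=\epsilon N_i\epsilon^{-1}$ for all $i$.
\item It \emph{starts at} $\alpha\in Gt$ if it has a first node and this node contains $\alpha$, or if it has no first node and, for some $L\ge1$, we have $N_{i-L}=\alpha^{-1}N_i\alpha$ for all sufficiently negative $i$. It \emph{ends at} $\beta$ if the reversed route starts at $\beta$.
\end{itemize}
\end{defi}

The next statement is the only place where cancellation of peripheral factors is estimated.

\begin{prop}[Growth along a route]\label{route}
Assume that $\Lambda$ controls every member of $\calp$.
\begin{enumerate}
\item If $g\in G$ has an axis, then $\norm{\phi^n(g)}+S_n$ has a growth type in $\Lambda\cup\{S\}$.
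\item Suppose that a route starts at $\alpha$ and ends at $\beta$. If it is finite, then $|w_n(\alpha,\beta)|+S_n$ has a growth type in $\Lambda\cup\{S\}$. If it is infinite, then $|w_n(\alpha,\beta)|+S^+_n$ has a growth type in $\Lambda^+\cup\{S^+\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We shall choose elements $\gamma_i\in N_i\cap N_{i+1}$. Call $w_j(\gamma_{i-1},\gamma_i)$ the $j$-th \emph{syllable} of $N_i$. If $N_i$ is slow, its length is $\pc S_j$. If $N_i=N(Q_i)$ is peripheral, it belongs to $Q_i$ by malnormality, and its length has a growth type in $\Lambda$ as a function of $j$.

(1) Choose the $\gamma_i$ so that $\gamma_{i+L}=g\gamma_ig^{-1}$. The element $g_n=\gamma_0^ng\gamma_0^{-n}$ is conjugate to $\phi^n(g)$, and by \eqref{cocycle} and \eqref{element},
\[g_n=w_n(\gamma_0,\gamma_1)\cdots w_n(\gamma_{L-1},\gamma_L)\,g.\]
Let $A_n$ be the total length of the peripheral syllables in this product. It has a growth type in $\Lambda$, and $\norm{g_n}\pc A_n+S_n$.

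Write $g_n^m$ as $m$ copies of the product. In the $(j+1)$-st copy, the syllable of $N_i$ is preceded by $\gamma_0^ng^j\gamma_{i-1}^{-n}$. If it is peripheral, its position is therefore $\gamma_0^nQ_{i+jL}\gamma_0^{-n}$. These positions are distinct, so Lemma \ref{osin} gives $mA_n\le C(|g_n^m|+mS_n)$, with $C$ independent of $m$ and $n$. Dividing by $m$ and letting $m\to\infty$, we get $A_n\pc\norm{g_n}+S_n$. Thus $\norm{g_n}+S_n\asymp A_n+S_n$.

(2) If there is a first node, number it $1$ and put $\gamma_0=\alpha$. If not, choose the numbering and the $\gamma_i$ so that $N_{i-L}=\alpha^{-1}N_i\alpha$ for $i\le1$ and $\gamma_{i-L}=\alpha^{-1}\gamma_i\alpha$ for $i\le0$. Do the same at the other end, with some index $m\ge1$ in place of $0$. Then
\[w_n(\alpha,\beta)=w_n(\alpha,\gamma_0)\cdot\prod_{i=1}^mw_n(\gamma_{i-1},\gamma_i)\cdot w_n(\beta,\gamma_m)^{-1}.\]
If there is no first node, we use \eqref{tail} to expand further, with $c=\gamma_0^{-1}\alpha$:
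\[w_n(\alpha,\gamma_0)=\prod_{j=1}^n\Big(c\prod_{i=1-L}^{0}w_j(\gamma_{i-1},\gamma_i)\Big).\]
If there is no last node, we expand $w_n(\beta,\gamma_m)$ in the same way.

In these products, the $j$-th syllable of $N_i$, for $1-L\le i\le m$, is preceded by $\alpha^j\gamma_{i-1}^{-j}$. If it is peripheral, its position is $\alpha^jQ_i\alpha^{-j}$. This equals $\alpha^nQ_{i-(n-j)L}\alpha^{-n}$; recall that $j=n$ when $i\ge1$. Symmetrically, the peripheral syllables of $w_n(\beta,\gamma_m)$ have positions $\beta^nQ_l\beta^{-n}$ for distinct $l>m$. In $w_n(\alpha,\beta)$ these get conjugated by $\alpha^n\beta^{-n}$, and become $\alpha^nQ_l\alpha^{-n}$. So all positions are distinct, and Lemma \ref{osin} applies.

Let $A_n$ be the total length of the peripheral syllables. Put $B_n=S_n$ if the route is finite, and $B_n=S_n^+$ otherwise. The number of factors and the total length of the non-peripheral ones are $\pc B_n$. Hence $|w_n(\alpha,\beta)|+B_n\asymp A_n+B_n$. Finally, $A_n$ is a sum of a fixed number of sequences with types in $\Lambda$ and, in the infinite case, of partial sums of such sequences.
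\end{proof}

\subsection{Dilating trees}

To remove the error terms from Proposition \ref{route} we need lower bounds. Call an $\R$-tree $Y$ with an action of $E$ \emph{dilating} if $G$ acts isometrically and $t$ multiplies distances by some $\lambda>1$. Each $\alpha\in Gt^k$ with $k\ge1$ then has a unique fixed point $y_\alpha$ in the completion $\overline Y$, and $\alpha^{-n}y\to y_\alpha$ for all $y$. If arc stabilizers in $G$ are trivial, an element $g\ne1$ of $G$ fixes at most one point of $\overline Y$, and this point lies in $Y$.

\begin{lemm}\label{lower}
Let $Y$ be a dilating tree, $y_0\in Y$, and $S$ a growth type. Assume:
\begin{itemize}
\item[$(*)$] for each non-degenerate arc $I\subset Y$, we have $S_n\pc|h|$ for all $n$ and $h\in G$ such that $[y_0,hy_0]$ contains a $G$-translate of $t^nI$.
\end{itemize}
Then $S_n\pc\norm{\phi^n(g)}$ if $g\in G$ is hyperbolic in $Y$, and $S_{kn}\pc|w_n(\alpha,\beta)|$ if $\alpha,\beta\in Gt^k$ satisfy $y_\alpha\ne y_\beta$. Condition $(*)$ always holds for $S=(0,\lambda)$.
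\end{lemm}

\begin{proof}
Let $I$ be a fundamental domain for $g$ on its translation axis. If $h$ is conjugate to $\phi^n(g)$, then $[y_0,h^2y_0]$ contains a translate of $t^nI$. This gives the first bound. Next let $I$ be an arc in the interior of $[y_\alpha,y_\beta]$. For large $n$ it lies in $[\alpha^{-n}y_0,\beta^{-n}y_0]$, so $\alpha^nI\subset[y_0,w_n(\alpha,\beta)y_0]$. This gives the second. The last assertion holds because the distance from $y_0$ to $hy_0$ is $\pc|h|$.
\end{proof}

\part{One-ended groups}\label{p:one}

\section{The refined JSJ decomposition}

We collect the standard facts that we need about toral relatively hyperbolic groups and their JSJ decompositions.

\subsection{Abelian subgroups}

Let $G$ be toral relatively hyperbolic. Its maximal abelian subgroups are finitely generated, malnormal and undistorted, and the non-cyclic ones form finitely many conjugacy classes. Moreover $G$ is hyperbolic relative to any finite collection of pairwise non-conjugate maximal abelian subgroups which represents all these classes \cite{Os1,Os2}. So the maximal abelian subgroups form a peripheral family $\calp_{ab}$. Let $\rho\ge1$ be their maximal rank.

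\begin{lemm}\label{abelian}
Assume that $\phi$ preserves each conjugacy class of non-cyclic maximal abelian subgroups, acting on representatives by matrices $A_1,\dots,A_s$. Let $\Lambda_{ab}$ be the set of pairs $(d,\lambda)$ where $d\le\rho$, and $\lambda$ is either $1$ or the modulus $|\eta|>1$ of an eigenvalue of some $A_i$. Then $\Lambda_{ab}$ controls every member of $\calp_{ab}$. Each such $\lambda$ is an algebraic unit of degree at most $2\rho^2$.
\end{lemm}

\begin{proof}
Let $P\in\calp_{ab}$. For $h\in P$ we have $\norm h\ge\lim|h^m|/m$, so $P$ is well embedded because it is undistorted. Elements $\alpha,\beta\in Gt^k$ normalizing $P$ act on it by the same matrix $B$, which is $\pm1$ or conjugate to some $A_i^k$. In additive notation, $\alpha^nh\alpha^{-n}=B^nh$ and $w_{n+1}=Bw_n+w_1$. So both $B^nh$ and $(w_n,1)$ are orbits of invertible integer matrices of size at most $\rho+1$, whose eigenvalues are $1$ or those of $B$. By the Jordan form, a non-zero orbit has norm $\asymp n^d|\eta|^n$ with $d\le\rho$ and $\eta$ an eigenvalue. Since it consists of non-zero integer vectors, $|\eta|\ge1$. The last assertion follows from $|\eta|^2=\eta\bar\eta$.
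\end{proof}

\subsection{Surface groups}

The following is part of Thurston's theory; see \cite{FLP}, \cite[Chapter 14]{FM} and \cite[Chapter 11]{Kap}.

\begin{prop}\label{surface}
Let $\Sigma$ be a compact hyperbolic surface, possibly non-orientable or with boundary. Let $\psi\in\Aut(\pi_1\Sigma)$ be induced by a pseudo-Anosov homeomorphism with dilation factor $\lambda$.
\begin{enumerate}
\item $\lambda$ is an algebraic unit, of degree bounded in terms of $\chi(\Sigma)$.
\item $|\psi^n(g)|\pc\lambda^n$ for all $g\in\pi_1\Sigma$.
\item $\pi_1\Sigma\rtimes_\psi\Z$ has a dilating tree of ratio $\lambda$. In $\pi_1\Sigma$, arc stabilizers are trivial, and the non-trivial point stabilizers are the maximal boundary subgroups.
\end{enumerate}
\end{prop}

The tree in (3) is dual to an invariant lamination. For (2), represent paths by finitely many segments of leaves of the invariant foliations. Each iteration multiplies the length of a segment by $\lambda^{\pm1}$, and bringing the base point back costs $\pc\sum_{j\le n}\lambda^j\asymp\lambda^n$.

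\subsection{Adapted trees}

The next definition makes sense for any $G$, $\phi$ and $\calp$ as in Section \ref{s:routes}. We denote stabilizers in $G$ by $G_v$ and $G_e$.

\begin{defi}[Adapted tree]\label{adapted}
A simplicial tree $T$ on which $E$ acts without inversion is \emph{adapted} to $\calp$ if $T/G$ is finite, every edge is fixed by an element of $Gt$, no element $g\ne1$ of $G$ fixes a ray, and the vertices are divided $E$-invariantly into the following three kinds.
\begin{itemize}
\item \emph{Peripheral vertices.} Here $G_v\in\calp$, and no other peripheral vertex has stabilizer $G_v$.
\item \emph{R-vertices.} Here $G_v$ has trivial center, and each of its non-trivial elements lies in a member of $\calp$. Some $\gamma_v\in Gt$, necessarily unique, fixes $v$ and centralizes $G_v$. It fixes all edges at $v$, and $\gamma_u=\gamma_v$ for any adjacent R-vertex $u$.
\item \emph{pA-vertices.} Here $G_v=\pi_1\Sigma_v$, and the elements of $Gt$ fixing $v$ induce a pseudo-Anosov mapping class, with dilation factor $\lambda_v$. The map $e\mapsto G_e$ is a bijection from the edges at $v$ to the maximal boundary subgroups. All neighbors of $v$ are peripheral.
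\end{itemize}
\end{defi}

\begin{prop}\label{jsj}
Let $G$ be one-ended and toral relatively hyperbolic, and $\phi\in\Aut(G)$. Some power $\phi^r$ has a tree $T$ adapted to $\calp_{ab}$. The integer $r$, the number of vertices of $T/G$ and the numbers $|\chi(\Sigma_v)|$ are bounded in terms of $G$ alone.
\end{prop}

\begin{proof}
We start from the canonical JSJ tree $T_0$ of Guirardel and Levitt, see \cite[Corollary 9.20]{GL17} and \cite[Sections 3.3 and 4.1]{GL15}. It is invariant under $\Aut(G)$, has finite quotient and non-trivial edge stabilizers, and is bipartite with vertex set $V_0\sqcup V_1$. The stabilizers of the vertices in $V_1$ are pairwise distinct maximal abelian subgroups. For $v\in V_0$ the group $G_v$ is non-abelian, and $v$ is of one of two types. Either it is rigid, and the automorphisms of $G$ fixing $v$ have finite image in $\Out(G_v)$. Or $G_v=\pi_1\Sigma_v$, and the edges at $v$ correspond bijectively to the maximal boundary subgroups.

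Pass to a bounded power of $\phi$ which acts trivially on $T_0/G$ and by inner automorphisms on the rigid groups. By the Nielsen--Thurston classification, after a further bounded power each $\Sigma_v$ has an invariant system of disjoint simple closed geodesics such that the map induced on each complementary piece is trivial or pseudo-Anosov. Lift these geodesics to the universal cover of $\Sigma_v$. Replace $v$ by the bipartite tree whose vertices are the lifted geodesics (added to $V_1$) and the complementary regions (added to $V_0$). Attach each old edge to the region containing its boundary line. Doing this equivariantly gives an $E$-tree $T$, and a last bounded power acts trivially on $T/G$.

The stabilizer of a new vertex of $V_1$ is a maximal cyclic subgroup of $G_v$ whose non-trivial elements fix only $v$ in $T_0$. Hence it is maximal abelian in $G$, and the stabilizers of the vertices in $V_1$ are still pairwise distinct. These vertices are the peripheral ones. A ray contains two of them, so no $g\ne1$ fixes a ray. The pseudo-Anosov pieces give pA-vertices. For any other $v\in V_0$, the group $G_v$ has trivial center and is centralized by some $\gamma_v\in Gt$ fixing $v$. If $e$ is an edge at $v$, then $\gamma_v$ centralizes $G_e$, so it normalizes the maximal abelian subgroup containing $G_e$, so it fixes $e$. Thus $v$ is an R-vertex.
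\end{proof}

\section{A combination theorem}

In the following theorem $G$ is any finitely generated torsion-free group. We shall use it again for free splittings in Part \ref{p:inf}.

\begin{theo}\label{comb}
Let $T$ be adapted to $\calp$, and assume that $\Lambda$ controls every member of $\calp$. Let $\Delta$ be the set of types $(0,\lambda_v)$, for $v$ a pA-vertex. Then $\Lambda^+\cup\Delta$ controls $\phi$, and the spectrum of $\phi$ is contained in $\Lambda\cup\Delta$.
\end{theo}

\begin{proof}
The hypotheses pass to powers of $\phi$, so we need only consider $k=1$ in the definition of control. We begin with two constructions.

\paragraph{Routes from geodesics.}
Let $\sigma$ be a geodesic in $T$, finite or not. Let $S$ be the largest of $(0,1)$ and the types $(0,\lambda_v)$, for $v$ a pA-vertex of $\sigma$. We associate a node $N_v$ to each vertex $v$ of $\sigma$.
\begin{itemize}
\item If $v$ is peripheral, $N_v=N(G_v)$. This is the set of elements of $Gt$ fixing $v$.
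\item If $v$ is an R-vertex, $N_v$ is the slow node containing $\gamma_v$.
\item If $v$ is a pA-vertex, the elements of $Gt$ fixing $v$ are $S$-close, by \eqref{tail} and Proposition \ref{surface}(2). We let $N_v$ be the slow node containing them.
\end{itemize}
By Definition \ref{adapted}, the nodes $N_v$ form a route, and they depend equivariantly on $v$.

\paragraph{Dilating trees from pA-vertices.}
Let $v$ be a pA-vertex and $Y_v$ the tree of Proposition \ref{surface}(3). For each edge $e$ at $v$, let $y_e\in Y_v$ be the point with stabilizer $G_e$. These points are distinct. Equivariantly blow up each vertex of $Gv$ into a copy of $Y_v$, attaching $e$ at $y_e$, and then collapse all edges of $T$. We get a dilating tree $Y\supset Y_v$ for $E$, of ratio $\lambda_v$. The part of $Y$ coming from the branch of $T$ beyond $e$ projects to $y_e$ in $Y_v$.

\paragraph{Classes.}
Let $g\in G$. If $g$ fixes a peripheral vertex, then $\norm{\phi^n(g)}$ has a type in $\Lambda$. If $g$ fixes an R-vertex, it is bounded. If $g$ fixes a pA-vertex $v$ and no edge, then $g$ is hyperbolic in $Y_v$, and the type is $(0,\lambda_v)$ by Lemma \ref{lower} and Proposition \ref{surface}(2).

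Otherwise $g$ translates along a line $\sigma\subset T$, and the associated route is an axis of $g$. If $\sigma$ passes through a pA-vertex $v$ along edges $e,e'$, then $g$ is hyperbolic in the corresponding tree $Y$, where it translates a line containing $[y_e,y_{e'}]$. Hence $S_n\pc\norm{\phi^n(g)}$ by Lemma \ref{lower}, and Proposition \ref{route}(1) concludes.

\paragraph{Palangres.}
Let $\alpha\ne\beta$ in $Gt$, and write $w_n=w_n(\alpha,\beta)$. Suppose first that $\alpha$ and $\beta$ fix a common end of $T$. Translation towards this end defines a homomorphism from $\langle\alpha,\beta\rangle$ to $\Z$. It is injective on $\langle\alpha,\beta\rangle\cap G$, since an element of the kernel fixes a ray. So $w_n=w_1^n$ with $w_1$ hyperbolic, and $|w_n|\asymp n$.

Now suppose that there is no such end. Let $s(\alpha)$ be the repelling end of $\alpha$ if $\alpha$ is hyperbolic in $T$, and a fixed vertex otherwise. Define $s(\beta)$ likewise. Choose the vertices so that the geodesic $\sigma$ from $s(\alpha)$ to $s(\beta)$ is minimal for inclusion. If $\sigma$ is a single vertex, choose it not to be a pA-vertex if possible.

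The route associated to $\sigma$ starts at $\alpha$, unless $s(\alpha)$ is an R-vertex $v$ and $\alpha=a\gamma_v$ with $1\ne a\in G_v$. In that case $\alpha$ and $\gamma_v$ both commute with $a$, so both normalize the member $P$ of $\calp$ containing $a$. We then add $N(P)$ as a first node. We do the same for $\beta$. If an added node occurs twice, we erase the loop between its occurrences. The result is a route from $\alpha$ to $\beta$. By Proposition \ref{route}(2), it remains to prove that $S_n\pc|w_n|$, and that $n\pc|w_n|$ if $\sigma$ is infinite.

If $\sigma$ is infinite and $x$ is a vertex of $T$, the distance from $\alpha^{-n}x$ to $\beta^{-n}x$ grows linearly. It equals the distance from $x$ to $w_nx$, so $n\pc|w_n|$.

Let $v$ be a pA-vertex of $\sigma$, with its tree $Y$. By Lemma \ref{lower} it suffices to show that $y_\alpha\ne y_\beta$. If $s(\alpha)=v$, then $y_\alpha\in\overline{Y_v}$. If not, $y_\alpha$ projects to $y_e$ in $\overline{Y_v}$, where $e$ is the first edge from $v$ to $s(\alpha)$. The same holds for $\beta$. There are three cases.
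\begin{itemize}
\item If $v$ is interior to $\sigma$, the two projections differ.
\item If $v=s(\alpha)\ne s(\beta)$, then $\alpha$ does not fix the first edge $e$ of $\sigma$, by minimality. So $y_\alpha\ne y_e$, whereas $y_\beta$ projects to $y_e$. The case $v=s(\beta)\neq s(\alpha)$ is symmetric.
\item If $\sigma=\{v\}$ and $y_\alpha=y_\beta$, this point is fixed by $w_1\ne1$, so it is some $y_e$. Then $\alpha$ and $\beta$ fix $e$ and its peripheral endpoint, contrary to our choice.\qedhere
\end{itemize}
\end{proof}

\begin{theo}\label{one}
Let $G$ be one-ended and toral relatively hyperbolic. Every $\phi\in\Aut(G)$ is controlled by a finite set $\Lambda$ in which every $\lambda$ is an algebraic unit. The cardinality of $\Lambda$, the integers $d$ and the degrees of the $\lambda$ are bounded in terms of $G$ alone. Theorem \ref{main} holds for $G$.
\end{theo}

\begin{proof}
Lemma \ref{abelian} and Proposition \ref{jsj} both apply to some $\phi^r$, with $r$ bounded in terms of $G$. By Theorem \ref{comb}, the set $\Lambda_{ab}^+\cup\Delta$ controls $\phi^r$. It has the required properties by Lemma \ref{abelian} and Propositions \ref{surface}(1) and \ref{jsj}. To return to $\phi$ we take $r$-th roots (Lemma \ref{power}). This preserves units and multiplies degrees by at most $r$. If $G$ is hyperbolic, then $\Lambda_{ab}=\{(0,1),(1,1)\}$. The spectrum of $\phi^r$ lies in $\Lambda_{ab}\cup\Delta$, which gives assertion (4).
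\end{proof}

\part{Infinitely-ended groups}\label{p:inf}

In this part $G=P_1*\dots*P_q*F$ is finitely generated and torsion-free, with $P_i\ne1$ and $F$ free. The \emph{Kurosh rank} of this decomposition is $\kappa=q+\rk F$. We assume that $\phi$ permutes the conjugacy classes of the $P_i$. The set $\calp$ of conjugates of the $P_i$ is then a peripheral family. Our goal is the following.

\begin{theo}\label{free}
If every $P_i$ is controlled, then so is $\phi$.
\end{theo}

\section{Train tracks and the limit tree}\label{s:tt}

\subsection{Two results on free products}

A \emph{Grushko tree} is a minimal simplicial $G$-tree with trivial edge stabilizers, whose non-trivial vertex stabilizers are the members of $\calp$. The decomposition is \emph{maximal} if $\kappa\ge2$ and there is no other $\phi$-invariant free factor system of Kurosh rank at least $2$ whose factors contain conjugates of all the $P_i$.

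\begin{theo}[\cite{BH}, {\cite[Theorem 8.24]{FrM}}; see also {\cite[Section 4.4]{HM}}]\label{tt}
If the decomposition is maximal, there are a Grushko tree $T$ and a map $f\colon T\to T$ with the following properties. We have $f(gx)=\phi(g)f(x)$; the map $f$ sends vertices to vertices; every $f^n$ is injective on every edge; and the transition matrix $M$ is irreducible.
\end{theo}

Here $M_{ee'}$ is the number of translates of $e'$ in $f(e)$, for $e,e'$ representing the orbits of unoriented edges.

\begin{theo}[{\cite[Proposition 4.4]{Hor}}]\label{index}
Let $G$ act on an $\R$-tree with trivial arc stabilizers and no global fixed point, each $P_i$ being elliptic. There are at most $2\kappa-2$ orbits of points with non-trivial stabilizer, and each such stabilizer has Kurosh rank less than $\kappa$.
\end{theo}

The Kurosh rank $\kappa(H)$ of a subgroup is that of the decomposition given by its action on a Grushko tree. The cited inequality, which extends that of \cite{GaL}, bounds by $2\kappa-2$ the sum over orbits of the non-negative numbers $2\kappa(G_y)+v_1(y)-2$. Here $v_1(y)\ge1$ is the number of $G_y$-orbits of directions at $y$, and both assertions follow.

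\subsection{Weights}

Let $T$ be a Grushko tree. Choose an equivariant map $e\mapsto g_e$ from unoriented edges to $G$. Then $\delta(e,e')=|g_e^{-1}g_{e'}|$ is a $G$-invariant pseudo-metric on the set of edges. The \emph{weight} of a reduced edge path $\sigma=e_1\cdots e_m$ is
\[\wt(\sigma)=m+\sum_{i<m}\delta(e_i,e_{i+1}).\]
The normal form theorem for free products gives, uniformly in $\sigma$,
\begin{equation}\label{nf}
\wt(\sigma)\asymp\delta(e_1,e_m).
\end{equation}
In particular $\wt([x_0,hx_0])\pc|h|$ for a fixed vertex $x_0$.

Suppose that $h$ is hyperbolic and that $e$ is an edge of its translation axis. Then
\begin{equation}\label{nfc}
\norm h\asymp\wt(e\cdots he).
\end{equation}
Indeed $\norm h\le\delta(e,he)$. Conversely, the right-hand side depends only on the conjugacy class of $h$, and is at most $\wt([x_0,h^2x_0])\pc|h|$. It follows that $\norm{h^j}\asymp\norm h$ for each fixed $j\ge1$, uniformly over hyperbolic $h$.

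\subsection{The growth of edges}\label{s:edges}

For the rest of this section $f$ is as in Theorem \ref{tt}, the Perron--Frobenius eigenvalue $\lambda$ of $M$ is larger than $1$, and $\Lambda$ controls every member of $\calp$.

For an oriented edge $e$, let $Df(e)$ be the first edge of $f(e)$. We record three properties.
\begin{enumerate}
\item[(a)] For a suitable invariant metric on $T$, the map $f$ stretches each edge uniformly by $\lambda$.
\item[(b)] There is a positive row vector $u$ with $uM=\lambda u$.
\item[(c)] $\wt(f^n(e'))\asymp\wt(f^n(e))$ for all edges $e,e'$.
\end{enumerate}
The first two come from the Perron--Frobenius theorem. For (c), some $f^j(e)$ contains a translate of $e'$, so $\wt(f^n(e'))\le\wt(f^{n+j}(e))$. Since $\phi$ is Lipschitz, $\delta(Df(\cdot),Df(\cdot))\pc\delta(\cdot,\cdot)$. So $\wt(f^{n+j}(e))\pc\wt(f^n(e))$ by \eqref{nf}.

These properties pass to powers of $f$, and we shall not use irreducibility again. Replacing $\phi$ by a power, we may therefore assume that $Df(e)$ and $Df^2(e)$ always lie in the same $G$-orbit.

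For $k\ge0$, let $gt^k$ act on $T$ as $gf^k$, and on oriented edges as $gDf^k$. For each oriented edge $e$ there is now a unique $\gamma_e\in Gt$ fixing $Df(e)$. It satisfies
\begin{equation}\label{equiv}
\gamma_{ge}=\phi(g)\gamma_e\phi(g)^{-1},\qquad\gamma_{Df(e)}=t\gamma_et^{-1}.
\end{equation}
Moreover $Df^{n+1}(e)$ is the translate of $Df(e)$ by $t^n\gamma_e^{-n}\in G$. Hence, for any two oriented edges,
\begin{equation}\label{turn}
\delta\big(Df^{n+1}(e),Df^{n+1}(e')\big)=|w_n(\gamma_e,\gamma_{e'})|+O(1).
\end{equation}
If $e$ and $e'$ have the same origin $v$, then $\gamma_e$ and $\gamma_{e'}$ both fix $f(v)$. So either they are equal, or they both normalize $G_{f(v)}\in\calp$. In both cases the sequence \eqref{turn} has a growth type in $\Lambda$.

\begin{lemm}\label{edges}
The sequences $\wt(f^n(e))$ have a common growth type $S$. It is $(0,\lambda)$, or $(d+1,\lambda)$ with $(d,\lambda)\in\Lambda$, or a type $(d,\mu)\in\Lambda$ with $\mu>\lambda$. In particular $S^+=S$.
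\end{lemm}

\begin{proof}
Let $s_n=\sum_eu_e\wt(f^n(e))$, summed over orbit representatives. By (c) it suffices to find the type of $s_n$. The weight of $f^{n+1}(e)$ is the sum of the weights of the $f^n(e')$, for $e'$ an edge of $f(e)$, plus one term $\delta(Df^n(\cdot),Df^n(\cdot))$ for each turn of $f(e)$. By (b) and \eqref{turn}, we get $s_{n+1}=\lambda s_n+r_n$, where $r_n\ge0$ has some type $(d,\mu)\in\Lambda$. Thus
\[s_n\asymp\lambda^n+\sum_{j=1}^{n}\lambda^{n-j}j^d\mu^j.\]
This is $\asymp\lambda^n$, $n^{d+1}\lambda^n$ or $n^d\mu^n$ according as $\mu<\lambda$, $\mu=\lambda$ or $\mu>\lambda$.
\end{proof}

\subsection{The limit tree}

The pseudo-metrics $\lambda^{-n}d_T(f^nx,f^ny)$ on $T$ decrease with $n$. The metric space associated to their limit is an $\R$-tree $Y$; let $\pi\colon T\to Y$ be the quotient map. Since $f$ is onto, it induces a homothety of $Y$, so $Y$ is a dilating tree of ratio $\lambda$. The map $\pi$ is isometric on each path $f^n(e)$. So $Y$ is unbounded, and as it is covered by the translates of a bounded set, $G$ has no global fixed point.

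\begin{lemm}\label{limit}
Arc stabilizers for the action of $G$ on $Y$ are trivial. Condition $(*)$ of Lemma \ref{lower} holds for the type $S$ of Lemma \ref{edges} and $y_0=\pi x_0$.
\end{lemm}

\begin{proof}
The map $f$ is a quasi-isometry, since $\phi^{-1}$ is also represented by a Lipschitz map. So there is $C$ such that $f([x,y])$ always lies within $C$ of $[fx,fy]$. By induction $f^n([x,y])$ lies within $C(1+\dots+\lambda^{n-1})$ of $[f^nx,f^ny]$. Therefore $\pi([x,y])$ lies within $D=C/(\lambda-1)$ of $[\pi x,\pi y]$. We deduce:
\begin{itemize}
\item[$(\dagger)$] If $\pi$ is isometric on $[a,b]\subset T$ and $[\pi a,\pi b]\subset[\pi x,\pi y]$, then $[x,y]$ contains every point of $[a,b]$ at distance more than $D$ from $a$ and $b$.
\end{itemize}
Indeed, assume that $\pi x,\pi a,\pi b,\pi y$ are in this order. The projection $a'$ of $x$ to $[a,b]$ lies in $[x,a]$, so $\pi a'$ is within $D$ of $[\pi x,\pi a]$. This means that $d_T(a,a')\le D$. Likewise the projection of $y$ is within $D$ of $b$, and $(\dagger)$ follows.

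Let $I\subset Y$ be a non-degenerate arc. It is covered by the images of finitely many edges, so it contains $\pi(J)$ for a non-degenerate segment $J$ inside an edge. Choose $m$ such that $f^m(J)$ contains an edge $e$ at distance more than $D$ from its endpoints. For $n\ge m$, the segment $f^n(J)$ is mapped isometrically into $t^nI$, and contains $f^{n-m}(e)$ at distance more than $D$ from its endpoints.

If $[y_0,hy_0]$ contains $gt^nI$, then $[x_0,hx_0]$ contains $gf^{n-m}(e)$ by $(\dagger)$. So $S_n\pc\wt([x_0,hx_0])\pc|h|$, which is $(*)$.

If $h$ fixes $I$, then every power $h'$ of $\phi^m(h)$ fixes $\pi(f^m(J))$. By $(\dagger)$ the segment $h'f^m(J)$ contains $e$. As $f^m(J)$ contains finitely many edges and their stabilizers are trivial, $h$ has finite order. So $h=1$.
\end{proof}

\begin{lemm}\label{stab}
Let $H\ne1$ be a point stabilizer of $Y$. Then $H$ is a free product of members of $\calp$ and a free group, of Kurosh rank less than $\kappa$. It is self-normalizing and well embedded.
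\end{lemm}

\begin{proof}
Non-trivial elements fix at most one point of $Y$. So $H$ is self-normalizing, and contains every member of $\calp$ that it meets non-trivially. The first assertion now follows from Theorem \ref{index}.

If $H\in\calp$ it is well embedded. Otherwise its minimal subtree $T_H\subset T$ is a Grushko tree for $H$, with finite quotient. At each vertex $v$ of $T_H$, either $G_v\subset H$, or $v$ has finite valence in $T_H$. So for adjacent edges of $T_H$, the quantities $\delta(e,e')$ defined using $H$ and using $G$ are comparable. The same then holds for the weights of paths in $T_H$. By \eqref{nf} and \eqref{nfc}, word lengths are comparable, and so are the conjugacy lengths of hyperbolic elements. An elliptic element lies in a member of $\calp$, which is a free factor of both groups.
\end{proof}

\section{Growth in free products}

\subsection{Classes and palangres seen by the limit tree}

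We keep the setting of Section \ref{s:edges}, and define nodes using the type $S$ of Lemma \ref{edges}. The group $E$ does not act on $T$, so we find routes in another way.

\begin{lemm}\label{graph}
Every automorphism $\epsilon$ of a connected graph has a positive power which fixes a vertex or translates an embedded bi-infinite path.
\end{lemm}

\begin{proof}
Assume that no vertex is periodic. Choose a vertex $x$ and $j\ge1$ minimizing the distance $L$ from $x$ to $\epsilon^jx$, and a geodesic $x=x_0,\dots,x_L=\epsilon^jx$. By minimality, $x_0,\dots,x_{L-1}$ lie in distinct $\langle\epsilon\rangle$-orbits. So the path defined by $x_{i+L}=\epsilon^jx_i$ is embedded.
\end{proof}

\begin{prop}\label{hyp}
If $g\in G$ is hyperbolic in $Y$, then $\norm{\phi^n(g)}$ has a growth type in $\Lambda\cup\{S\}$. If $\alpha,\beta\in Gt^k$ and $y_\alpha\ne y_\beta$, then $|w_n(\alpha,\beta)|$ has a growth type in $(\Lambda\cup\{S\})^{(k)}$.
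\end{prop}

\begin{proof}
Consider the graph whose vertices are the nodes, with an edge between any two nodes that intersect. If $e,e'$ have the same origin, then $\gamma_e$ and $\gamma_{e'}$ are equal or lie in a common peripheral node. If $\bar e$ is the opposite of $e$, then $\gamma_e$ and $\gamma_{\bar e}$ are $S$-close, by \eqref{turn} and Lemma \ref{edges}. Since $T$ is connected, the nodes containing some $\gamma_e$ all lie in one component $Z$ of this graph. It is $E$-invariant by \eqref{equiv}.

By Lemma \ref{graph}, each $\epsilon\in E$ has a positive power which either fixes a peripheral node of $Z$, or has an axis in $Z$. (A fixed slow node gives a constant axis.)

\paragraph{Classes.}
No power of $g$ normalizes a member of $\calp$, since these are self-normalizing and elliptic in $Y$. So some $g^j$ has an axis. By Proposition \ref{route}(1) and Lemmas \ref{lower} and \ref{limit}, the sequence $\norm{\phi^n(g^j)}$ has a type in $\Lambda\cup\{S\}$. It is $\asymp\norm{\phi^n(g)}$ by \eqref{nfc}, because $g$ is hyperbolic in $T$.

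\paragraph{Palangres.}
As in Lemma \ref{power}, we may replace $\alpha$ and $\beta$ by their $j$-th powers. So we may assume that $\alpha$ fixes a peripheral node of $Z$, which we call $R_\alpha$, or has an axis $(N_i)$ in $Z$, in which case we put $R_\alpha=(N_i)_{i\le0}$. Define $R_\beta$ in the same way.

Each $P\in\calp$ fixes a unique point $y_P\in Y$. If $R_\alpha=N(P)$, then $y_P=y_\alpha$. If $R_\alpha$ is infinite, the points $y_P$ associated to its peripheral nodes tend to $y_\alpha$ as $i\to-\infty$. Since $y_\alpha\ne y_\beta$, we can discard finitely many nodes from the infinite sequences so that $R_\alpha$ and $R_\beta$ share no peripheral node. Take a shortest path in $Z$ from $R_\alpha$ to $R_\beta$. Follow $R_\alpha$ up to this path, then the path, then $R_\beta$ in reverse. This is a route.

The map $\gamma\mapsto\gamma^k$ sends each node into a node of the same kind for $\phi^k$ and the type $(S_{kn})_n$, with the same $P$ in the peripheral case. It turns our route into a route in $Gt^k$ which starts at $\alpha$ and ends at $\beta$. We have $S_{kn}\pc|w_n(\alpha,\beta)|$ by Lemmas \ref{lower} and \ref{limit}. Now $S^+=S$, and $S$ dominates all types in $\Lambda^+\setminus\Lambda$, which are polynomial. So Proposition \ref{route}(2) gives the result.
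\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{free}]
We argue by induction on $\kappa$. Lemma \ref{power} allows us to pass to powers of $\phi$, and to apply the induction hypothesis to self-normalizing, well embedded subgroups with periodic conjugacy class. If $\kappa\le1$, then $G$ is $P_1$ or cyclic, and the result is clear.

Let $\kappa\ge2$. Chains of free factor systems have bounded length, so there is a maximal decomposition $G=P_1'*\dots*P'_{q'}*F'$ whose factors contain conjugates of all the $P_i$. Each $P_j'$ is a free product of members of $\calp$ and a free group, and $\kappa=\sum\kappa(P'_j)+\rk F'$. Since $q'+\rk F'\ge2$, each $\kappa(P'_j)$ is less than $\kappa$, so $P'_j$ is controlled by induction. Also $q'+\rk F'\le\kappa$. We may therefore assume that the given decomposition is maximal.

Let $\Lambda$ be a finite set, with algebraic integers $\lambda$, controlling every member of $\calp$. Let $f\colon T\to T$ be given by Theorem \ref{tt}. There are two cases.

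Suppose that $M$ has Perron--Frobenius eigenvalue $1$. Then it is a permutation matrix, so $f$ is a bijection on edges, hence an automorphism of $T$. Thus $E$ acts on $T$. After passing to a power, each oriented edge is fixed by an element of $Gt$. Call a vertex peripheral if its stabilizer is non-trivial, and an R-vertex otherwise. An R-vertex is fixed by a unique element of $Gt$, which therefore fixes all incident edges. So $T$ is adapted, and $\Lambda^+$ controls $\phi$ by Theorem \ref{comb}.

Suppose that the eigenvalue is larger than $1$, and consider $S$ and $Y$ as in Section \ref{s:tt}. By Theorem \ref{index}, the non-trivial point stabilizers $H$ of $Y$ form finitely many conjugacy classes, which $\phi$ permutes. By Lemma \ref{stab} and induction, they are controlled by finitely many sets $\Lambda_H$. An element $g\ne1$ which is elliptic in $Y$ lies in some $H$. If $\alpha\ne\beta$ in $Gt^k$ satisfy $y_\alpha=y_\beta$, this point is fixed by $\alpha\beta^{-1}\ne1$, so $\alpha$ and $\beta$ normalize some $H$. All other classes and palangres are covered by Proposition \ref{hyp}. Hence $\Lambda\cup\{S\}\cup\bigcup_H\Lambda_H$ controls $\phi$. By Lemma \ref{edges}, the base of $S$ is an algebraic integer.
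\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The one-ended case is Theorem \ref{one}. In general, let $G=P_1*\dots*P_q*F$ be a Grushko decomposition. The $P_i$ are one-ended, and their conjugacy classes are permuted by $\phi$. Being undistorted, they are toral relatively hyperbolic \cite{Hru}. They are controlled by Theorem \ref{one} and Lemma \ref{power}, so $\phi$ is controlled by Theorem \ref{free}. This gives the existence of growth types, and assertions (1) and (2).
\end{proof}

\begin{rema}[Uniform bounds]\label{unif}
Assertion (3) of Theorem \ref{main} holds for every toral relatively hyperbolic group. For hyperbolic groups, the bounds on $d$ and on the cardinality of the spectrum were already obtained in \cite{CHHL}.

Define the \emph{size} of a finite set $\Lambda$ as the maximum of its cardinality, its integers $d$ and the degrees of its numbers $\lambda$. The proof of Theorem \ref{free} bounds the size of a set controlling $\phi$ in terms of $\kappa$ and the size of a set controlling the $P_i$. Indeed, induction is applied to at most $\kappa$ factors and $2\kappa-2$ point stabilizers, whose conjugacy classes have period at most $2\kappa$. The only other new types are those of $\Lambda^+$ and $S$. In terms of the original $\phi$, the base of $S$ occurs in $\Lambda$ or is an eigenvalue of $M$. Finally, in Theorem \ref{tt} one may take $T$ without valence-two vertices \cite[Section 4.4]{HM}, so that $M$ has at most $3\kappa$ rows. Theorem \ref{one} supplies the bound for the Grushko factors.
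\end{rema}

\begin{thebibliography}{99}
\small

\bibitem{BFH} M. Bestvina, M. Feighn, M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997).

\bibitem{BFW} M. Bestvina, K. Fujiwara, D. Wigglesworth, \emph{The Farrell--Jones conjecture for hyperbolic-by-cyclic groups}, Int. Math. Res. Not. (2023).

\bibitem{BH} M. Bestvina, M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).

\bibitem{Cou} R. Coulon, \emph{Examples of groups whose automorphisms have exotic growth}, Algebr. Geom. Topol. 22 (2022).

\bibitem{CHHL} R. Coulon, A. Hilion, C. Horbez, G. Levitt, \emph{PolExp growth for automorphisms of toral relatively hyperbolic groups}, arXiv:2512.05569.

\bibitem{DK} F. Dahmani, S. Krishna M S, \emph{Relative hyperbolicity of hyperbolic-by-cyclic groups}, Groups Geom. Dyn. 17 (2023).

\bibitem{DL} F. Dahmani, R. Li, \emph{Relative hyperbolicity for automorphisms of free products and free groups}, J. Topol. Anal. 14 (2022).

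\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{FH} M. Feighn, M. Handel, \emph{The recognition theorem for $\Out(F_n)$}, Groups Geom. Dyn. 5 (2011).

\bibitem{Fio1} E. Fioravanti, \emph{Growth of automorphisms of virtually special groups}, arXiv:2501.12321.

\bibitem{Fio2} E. Fioravanti, \emph{Automorphism growth and group decompositions}, arXiv:2603.11115.

\bibitem{FrM} S. Francaviglia, A. Martino, \emph{Stretching factors, metrics and train tracks for free products}, Illinois J. Math. 59 (2015).

\bibitem{GJLL} D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).

\bibitem{GaL} D. Gaboriau, G. Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

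\bibitem{GL15} V. Guirardel, G. Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. 9 (2015).

\bibitem{GL17} V. Guirardel, G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem{HM} M. Handel, L. Mosher, \emph{Relative free splitting complexes III: stable translation lengths and filling paths}, arXiv:2503.07532.

\bibitem{Hor} C. Horbez, \emph{The boundary of the outer space of a free product}, Israel J. Math. 221 (2017).

\bibitem{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Kap} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Birkh\"auser, 2001.

\bibitem{Lev} G. Levitt, \emph{Counting growth types of automorphisms of free groups}, Geom. Funct. Anal. 19 (2009).

\bibitem{Lym} R. A. Lyman, \emph{CTs for free products}, preprint, 2022.

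\bibitem{Os1} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{Os2} D. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006).

\bibitem{Os3} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
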